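\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
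\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}

\title{Constellations on a three-dimensional orbifold\\ and its crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX$ be a three-dimensional orbifold with stabilizers in $\SL(3,\bC)$ and with
quasi-projective coarse moduli space $X$.
We prove that every projective crepant resolution of $X$ is a fine moduli space of
constellations on $\cX$, stable with respect to a class in the Grothendieck group of $\cX$.
For $\cX=[\bC^3/G]$ this is the Craw--Ishii conjecture, proved by Yamagishi.
The global statement rests on a stronger local theorem, in which the stability parameter
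is prescribed away from the origin.

{\em MSC 2020}: 14D20; 14E16; 14A20
\end{abstract}

\section{Introduction}
For a finite subgroup $G\subset\SL(3,\bC)$, the Hilbert scheme of $G$-orbits is a crepant
resolution of $\bC^3/G$ by the theorem of Bridgeland, King and Reid \cite{BKR}.
Craw and Ishii \cite{CI} placed it in a family of projective crepant resolutions $\cM_\theta$,
the moduli spaces of $\theta$-stable $G$-constellations, and conjectured that there are no others.
They proved this for abelian groups.
Certain non-abelian groups are treated in \cite{NS} and \cite{BCS},
and Yamagishi \cite{Yam} proved the conjecture for all $G$.

The theorem of \cite{BKR} is a global one.
It applies to a finite group acting on any smooth quasi-projective threefold with stabilizers
in $\SL(3,\bC)$, and it extends to orbifolds \cite{CT}.
Here we ask whether the Craw--Ishii statement holds in the same generality.

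By a {\it Gorenstein orbifold} we mean a smooth, separated, connected Deligne--Mumford stack
$\cX$ of finite type over $\bC$ with trivial generic stabilizer, such that the stabilizers act on the
tangent spaces with determinant one and the coarse moduli space $X$ is quasi-projective.
Quotients of abelian threefolds by finite groups preserving the volume form are examples, and so
are well-formed quasi-smooth Calabi--Yau hypersurfaces in weighted projective spaces.
As in \cite[\S 6]{Ishii}, a class $\xi\in K(\cX)_\bQ$ of rank zero defines a notion of stability
for constellations on $\cX$. We write $\cM_\xi(\cX)$ for the moduli space; see \S\ref{sec:orbifold}.
Our answer is affirmative.

\begin{theorem}[=Theorem \ref{thm:global}]\label{thm:main}
Let $\cX$ be a Gorenstein orbifold of dimension three and $Y\to X$ a crepant resolution of its
coarse moduli space.
Then $Y\cong\cM_\xi(\cX)$ over $X$ for some generic $\xi$ if and only if $Y$ is projective over $X$.
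\end{theorem}

If the singularities of $X$ are isolated, one can apply \cite{Yam} to each of them separately.
In general they are joined by curves of singular points.
A global parameter has to induce the same parameter at all points of such a curve, and
parameters chosen independently at the special points need not do so.
We therefore prove that on $\bC^3$ the parameter can be moved to any admissible polarization
{\it without changing it away from the origin} (Theorem \ref{thm:local}).
The proof does not use the main theorems of \cite{CI} and \cite{Yam}, which it recovers.

The object of study is the piecewise linear map sending $\theta$ to the polarization of
$\cM_\theta$, which also underlies \cite{CI}, \cite{Yam} and \cite{BCS}.
In \S\ref{sec:linearization} we see that its components commute for the Poisson bracket given
by the Euler form.
For abelian $G$, this is a tropical counterpart of the commutativity of the Hamiltonians of
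Goncharov and Kenyon \cite{GK}.
In \S\ref{sec:walls} we find, at a point where the map is not linear, a wall which the
Hamiltonian vector field crosses in the same direction in all adjacent chambers.
An integration by parts then shows in \S\ref{sec:local} that the image of the map is open.
No classification of walls is needed.
The local parameters are glued in \S\ref{sec:gluing}.
A gluing of local parameters along one curve on a surface is carried out in \cite[\S 8.2]{Ishii}.

\section{$G$-constellations on $\bC^3$}
Until the end of \S\ref{sec:local}, we put $V=\bC^3$ and fix a finite subgroup $G\subset\SL(V)$.
A curve is always irreducible and reduced.

\subsection{Definitions}
A $G$-equivariant coherent sheaf $A$ on $V$ with finite support has a class $[A]:=[H^0(A)]$
in the representation ring $R(G)$.
This identifies $R(G)$ with the Grothendieck group of the category $\coh^G_0(V)$ of equivariant
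sheaves supported at the origin.
We denote the class of the regular representation by $\delta$, and we write $0<s<\delta$ if $s$
is the class of a non-zero proper subrepresentation of it. Put
\[
\Theta=\{\theta\in\Hom_\bZ(R(G),\bR)\mid\theta(\delta)=0\}.
\]

\begin{definition}
A sheaf $A$ as above is a {\it $G$-constellation} if $[A]=\delta$.
For $\theta\in\Theta$, a sheaf $A\ne0$ with $\theta([A])=0$ is {\it $\theta$-stable}
(resp.\ {\it $\theta$-semistable}) if $\theta([B])>0$ (resp.\ $\ge0$) for all equivariant
subsheaves $0\ne B\subsetneq A$.
\end{definition}

The $\theta$-semistable sheaves, together with $0$, form an abelian subcategory of finite length
whose simple objects are the $\theta$-stable ones. Thus we may speak of Jordan--H\"older factors.

If $0<s<\delta$, then $s$ is not proportional to $\delta$, since the trivial representation occurs
only once in $\delta$. We call the hyperplane $s^\perp\subset\Theta$ a {\it wall}.
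A parameter is {\it generic} if it lies on no wall, and a {\it chamber} is a connected
component of the set of generic parameters.
These chambers refine those of \cite{CI}.
The set of chambers whose closures contain $\theta$ is denoted by $\cC(\theta)$.

Serre duality gives $\Ext^i_G(A,B)\cong\Ext^{3-i}_G(B,A)^*$ on $\coh^G_0(V)$, so the Euler form
$\chi$ on $R(G)$ is skew-symmetric. By the Koszul resolution, it is given on characters by
\begin{equation}\label{eq:euler}
\chi(a,b)=\frac1{|G|}\sum_{g\in G}\overline{a(g)}\,b(g)\det(1-g).
\end{equation}
In particular $\chi(a,\delta)=0$, and we obtain a rational subspace
\[
\Theta_0:=\{\chi(a,-)\mid a\in R(G)_\bR\}\subset\Theta .
\]
By \eqref{eq:euler}, an element of $\Theta_0$ vanishes on every representation induced from the
stabilizer of a non-zero vector.
Hence translation by $\Theta_0$ does not affect the stability of sheaves supported away from the
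origin, and $\Theta_0=0$ if $V^G\ne0$.
The dual space of $\Theta_0$ is the quotient of $R(G)_\bR$ by the radical of $\chi$,
so it inherits the skew form $\chi$.

\subsection{Results of \cite{King}, \cite{BKR} and \cite{CI}}
For generic $\theta$, stability of $G$-constellations depends only on the chamber $C$ containing $\theta$.

\begin{theorem}[{\cite{BKR}, \cite[\S 2]{CI}}]\label{thm:BKR}
There is a fine moduli space $\cM_C=\cM_\theta$ of $\theta$-stable $G$-constellations,
and the support morphism $\tau_C:\cM_C\to V/G$ is a projective crepant resolution.
The universal family $\cU$ defines an equivalence
\[
\Phi_C=\mathbf{R}p_{V*}(\cU\otimes p_{\cM_C}^*(-)):D^b(\coh\cM_C)\longrightarrow D^b(\coh^GV),
\]
under which objects supported on $\tau_C^{-1}(0)$ correspond to objects supported at the origin.
\end{theorem}

We have $\Phi_C(\cO_y)=\cU_y$ for $y\in\cM_C$.
The direct image of $\cU$ on $\cM_C$ is $\bigoplus_\rho\cR_\rho\otimes\rho$, where $\rho$ runs over
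the irreducible representations and $\cR_\rho$ is a vector bundle of rank $\dim\rho$.
We normalize $\cU$ so that $\cR_\rho=\cO$ for the trivial representation.
For any $\theta\in\Theta$, put
\[
L_C(\theta):=\sum_\rho\theta(\rho)\,c_1(\cR_\rho)\in\Pic(\cM_C)_\bR .
\]
Let $F\in D^b(\coh\cM_C)$ be supported on a subset of $\tau_C^{-1}(0)$ of dimension at most one,
and let $[F]_1$ be the alternating sum of the $1$-cycles of its cohomology sheaves.
The Riemann--Roch formula on curves and $\theta(\delta)=0$ give
\begin{equation}\label{eq:degree}
\theta([\Phi_CF])=\sum_\rho\theta(\rho)\chi(F\otimes\cR_\rho)=L_C(\theta)\cdot[F]_1 .
\end{equation}

We use the following consequences of the GIT construction in \cite{King}.
Let $\theta$ be integral.
A $\theta$-semi-invariant of degree $k$ assigns to every flat family of $G$-constellations a section
of $\bigotimes_\rho(\det\cR_\rho)^{k\theta(\rho)}$, compatibly with base change.
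A $G$-constellation is $\theta$-semistable if and only if some $\theta$-semi-invariant of positive
degree is non-zero on it.
Whether a given semi-invariant vanishes on a semistable $G$-constellation depends only on its
Jordan--H\"older factors, counted with multiplicity.
Finally, $L_C(\theta)$ is ample for all $\theta\in C$.

\section{The linearization map}\label{sec:linearization}
Two projective crepant resolutions of the same variety are isomorphic in codimension one
\cite[Theorem 3.52]{KM}.
Hence the exceptional prime divisors $E_v$ $(v\in I)$ are the same for all the $\cM_C$.
Let $I_c\subset I$ index those lying over the origin, and put
\[
N=\bigoplus_{v\in I}\bR E_v,\qquad N_c=\bigoplus_{v\in I_c}\bR E_v .
\]

\begin{lemma}\label{lem:Pic}
An element of $N$ of degree zero on all curves in $\tau_C^{-1}(0)$ is zero, and the natural map
$N\to\Pic(\cM_C)_\bR$ is an isomorphism.
\end{lemma}
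\begin{proof}
The scaling action of $\bC^\times$ on $V$ lifts to $\cM_C$, and it specializes every complete curve
to a cycle in $\tau_C^{-1}(0)$.
So an element as in the statement is numerically trivial over $V/G$, and it vanishes by the
negativity lemma \cite[Lemma 3.39]{KM}.
In particular the map is injective. It is surjective because the class group of $V/G$ is finite.
\end{proof}

We may therefore define linear functions $h_{v,C}$ on $\Theta$ by
\[
L_C(\theta)=-\sum_{v\in I}h_{v,C}(\theta)E_v .
\]
For $F\in D^b(\coh\cM_C)$ supported on $\tau_C^{-1}(0)$, let $\mult_v(F)$ be the alternating sum of
the lengths of the sheaves $\cH^i(F)$ at the generic point of $E_v$. It is zero unless $v\in I_c$.

\begin{lemma}\label{lem:m}
There are classes $m_{v,C}\in R(G)_\bQ$ with the following properties.
\begin{enumerate}
\item[(1)] $h_{v,C}(\theta)=\theta(m_{v,C})$ for all $\theta\in\Theta$.
\item[(2)] $\chi(m_{v,C},[\Phi_CF])=-\mult_v(F)$ for all $F$ supported on $\tau_C^{-1}(0)$.
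\item[(3)] $\chi(m_{v,C},m_{w,C})=0$ for all $v,w\in I$.
\end{enumerate}
Moreover, $L_C(\Theta_0)=N_c$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Pic}, there is a rational combination $\gamma_v=\sum_ja_jZ_j$ of curves in
$\tau_C^{-1}(0)$ with $\gamma_v\cdot E_v=-1$ and $\gamma_v\cdot E_w=0$ for $w\ne v$.
Put $m_{v,C}=\sum_ja_j[\Phi_C\cO_{Z_j}]$. Then (1) follows from \eqref{eq:degree}.

An object $F$ as in (2) has rank zero and $c_1(F)=\sum_w\mult_w(F)E_w$.
For a curve $Z\subset\tau_C^{-1}(0)$ we have
\[
\chi([\Phi_C\cO_Z],[\Phi_CF])=-\chi(F,\cO_Z)=c_1(F)\cdot Z ,
\]
which proves (2). Applying (2) to structure sheaves of curves, we get (3).

Finally, $\Theta_0$ is spanned by the elements $\eta=\chi([\Phi_CF],-)$.
By (1) and (2) we have $h_{v,C}(\eta)=\mult_v(F)$, that is, $L_C(\eta)=-c_1(F)$.
These classes span $N_c$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $C$ and $C'$ be chambers, $v\in I$ and $\theta\in\Theta$.
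\begin{enumerate}
\item[(1)] If $C\in\cC(\theta)$, then $h_{v,C}(\theta)\ge h_{v,C'}(\theta)$.
\item[(2)] If $C'\in\cC(\theta)$ and $\cU_y$ is $\theta$-stable for some point $y$ of
$E_v\subset\cM_C$, then $h_{v,C}=h_{v,C'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The locus of free orbits is a common open subset of $\cM_C$ and $\cM_{C'}$, and the prime divisors
in its complement are the $E_w$.

(1) By continuity and homogeneity, we may assume that $\theta$ is an integral point of $C$.
Choose a $\theta$-semi-invariant of degree $k>0$ which does not vanish identically on
$E_v\subset\cM_C$.
Its divisors on $\cM_C$ and on $\cM_{C'}$ agree on the locus of free orbits.
If $a_w$ and $a'_w$ are their multiplicities along $E_w$, then
\[
k(L_{C'}(\theta)-L_C(\theta))=\sum_w(a'_w-a_w)E_w .
\]
Since $a_v=0\le a'_v$, the assertion follows.

(2) The sheaf $\cU_y$ is stable for all parameters near $\theta$, hence for those in $C'$.
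The $G$-constellations which are stable for both $C$ and $C'$ form a common open subset $W$ of the
two moduli spaces, on which the bundles $\cR_\rho$ agree.
It contains $y$ and the free orbits.
So every value of $L_C-L_{C'}$ is a combination of exceptional divisors disjoint from $W$,
and $E_v$ is not one of them.
\end{proof}

By Lemma \ref{lem:convex}(1), the function $h_v:=\max_Ch_{v,C}$ coincides with $h_{v,C}$ on the
closure of $C$. The {\it linearization map}
\[
L:\Theta\longrightarrow N,\qquad L(\theta)=-\sum_{v\in I}h_v(\theta)E_v
\]
is thus continuous and agrees with $L_C$ on the closure of $C$.
For $v\notin I_c$, every $h_{v,C}$ vanishes on $\Theta_0$ by Lemma \ref{lem:m}. Therefore
\begin{equation}\label{eq:slice}
L(\theta+\Theta_0)\subset L(\theta)+N_c\qquad\text{for all }\theta\in\Theta .
\end{equation}

\begin{definition}
Let $\cP\subset N$ be the interior of the set of all $D$ with the following property:
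for every chamber $C$, we have $D\cdot Z>0$ for all but finitely many curves $Z\subset\tau_C^{-1}(0)$.
\end{definition}

This is an open convex cone.
We shall compare it with the ample cones of resolutions which are defined only near the origin.
A {\it good neighborhood} is an \'etale morphism $X'\to V/G$ from a connected affine variety,
with exactly one point over $0$, such that the pull-back of each $E_v$ is irreducible.
The exceptional prime divisors of any projective crepant resolution of $X'$ are then
indexed by $I$, so that $N$ is the space of its exceptional $\bR$-divisors.

\begin{lemma}\label{lem:good}
Every \'etale neighborhood of $0\in V/G$ can be shrunk to a good one.
\end{lemma}
\begin{proof}
Only the condition on $E_v$ with $v\notin I_c$ needs an argument.
Let $\widetilde E_v\to B\to V/G$ be the Stein factorization of the normalization of $E_v\subset\cM_C$.
The curve $B$ is normal and affine, and $\bC^\times$ acts on it non-trivially, fixing the points over $0$.
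Hence $B$ is an affine line with one point over $0$, and the fiber of $\widetilde E_v$ over $0$ is connected.
It follows that exactly one irreducible component of the pull-back of $E_v$ meets the fiber over the
base point. We remove the images of the other components, which are closed.
\end{proof}

\begin{lemma}\label{lem:ample}
Let $X'$ be a good neighborhood and $Y'\to X'$ a projective crepant resolution.
\begin{enumerate}
\item[(1)] If $D\in N$ is ample on $Y'$, then $D\in\cP$. In particular, $L(\theta)\in\cP$ for generic $\theta$.
\item[(2)] If $\theta$ is rational and generic and $L(\theta)$ is ample on $Y'$, then
$Y'\cong\cM_\theta\times_{V/G}X'$ over $X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The varieties $Y'$ and $\cM_C\times_{V/G}X'$ have a common open subset $W$ whose complement in
either of them has dimension at most one.

(1) All but finitely many curves $Z\subset\tau_C^{-1}(0)$ meet $W$.
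For such a curve, a very ample linear system on $Y'$ has a member which passes through one point of
$Z\cap W$ and misses another. Its strict transform has positive degree on $Z$.
As $D$ is a positive combination of very ample classes, we get $D\cdot Z>0$.
Since ampleness is an open condition, $D$ lies in $\cP$.

(2) The sections of the multiples of $L(\theta)$ on the two varieties can be computed on $W$.
Since $L(\theta)$ is ample on both, they are $\Proj$ of the same graded ring.
\end{proof}

\section{A wall with a definite sign}\label{sec:walls}
This section is devoted to the following statement.

\begin{proposition}\label{prop:wall}
Let $\theta\in\Theta$ satisfy $L(\theta)\in\cP$.
Suppose that, for some $u\in I_c$, the functions $h_{u,C}$ with $C\in\cC(\theta)$ are not all equal.
Then there is a class $0<s<\delta$ with $\theta(s)=0$ such that
\[
\sum_{v\in I_c}\chi(m_{v,C},s)>0\qquad\text{for every }C\in\cC(\theta).
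\]
\end{proposition}

Since $\cP$ is open, we may replace $\theta$ by a nearby rational point lying on the same walls.
After rescaling, we assume that $\theta$ is integral.
For $C\in\cC(\theta)$, all the sheaves $\cU_y$ with $y\in\cM_C$ are $\theta$-semistable,
and $L(\theta)=L_C(\theta)$.

On each $\cM_C$ with $C\in\cC(\theta)$, we mark one point on each divisor $E_v$ with $v\in I_c$,
and one point on each curve $Z\subset\tau_C^{-1}(0)$ with $L(\theta)\cdot Z\le0$.
There are finitely many marked points because $L(\theta)\in\cP$.
We now proceed in three steps.

\begin{step}
There is a $\theta$-stable sheaf $S\in\coh^G_0(V)$ with $0<[S]<\delta$ such that
$\Hom_G(S,\cU_y)=\Hom_G(\cU_y,S)=0$ for all marked points $y$.
\end{step}
\begin{proof}
Fix $C\in\cC(\theta)$.
By Lemma \ref{lem:convex}(2) and the assumption on $u$, no $\cU_y$ with $y\in E_u\subset\cM_C$
is $\theta$-stable. So the Jordan--H\"older factors $S$ of these sheaves satisfy $0<[S]<\delta$.

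Suppose that only finitely many isomorphism classes of factors occur.
Then there are only finitely many possible lists of factors, and a general $\theta$-semi-invariant of
sufficiently divisible degree vanishes nowhere on $E_u$.
Thus $L(\theta)$ has degree zero on every curve in the projective surface $E_u$, which contradicts $L(\theta)\in\cP$.

Hence some factor $S$ is not a factor of $\cU_y$ for any marked point $y$.
It has the required property.
\end{proof}

Put $s=[S]$. Let $C\in\cC(\theta)$ be arbitrary and put $F=\Phi_C^{-1}(S)$,
an object supported on $\tau_C^{-1}(0)$.

\begin{step}\label{step:divisors}
Near each marked point of $\cM_C$, the object $F$ is a sheaf placed in degree $-1$, and its support
is either empty or of pure codimension one.
\end{step}
\begin{proof}
For $y\in\cM_C$, the term of degree $-i$ in a minimal free resolution of $F$ at $y$ has rank equal
to the dimension of
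\begin{equation}\label{eq:fiber}
\Hom(F,\cO_y[i])\cong\Ext^i_G(S,\cU_y).
\end{equation}
This space vanishes unless $0\le i\le3$, and for $i=3$ it is dual to $\Hom_G(\cU_y,S)$.
So near a marked point, $F$ is a complex $P^{-2}\to P^{-1}$ of two vector bundles.
The differential is generically an isomorphism.
Hence it is injective, and the support of its cokernel is the zero locus of its determinant.
\end{proof}

\begin{step}\label{step:curves}
The support of $F$ has dimension two.
\end{step}
\begin{proof}
Assume $\dim\Supp F\le1$.
By Step \ref{step:divisors} the support contains no marked point, so that $L(\theta)\cdot Z>0$ for
every curve $Z\subset\Supp F$.

Take $\theta'\in C$. Then $\theta'(s)\ne0$, and every $\cU_y$ is $\theta'$-stable.
Since $S$ is simple among $\theta$-semistable sheaves, a non-zero map $\cU_y\to S$ is surjective
and forces $\theta'(s)<0$, while a non-zero map $S\to\cU_y$ is injective and forces $\theta'(s)>0$.
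Therefore \eqref{eq:fiber} vanishes either for $i=3$ and all $y$, or for $i=0$ and all $y$.
In other words, there is $e\in\{0,-1\}$ such that $F$ is everywhere locally a complex of vector
bundles in degrees $e-2$, $e-1$ and $e$.

The local ring at the generic point of a curve $Z\subset\Supp F$ is regular of dimension two, and
the cohomology of $F$ has finite length over it.
By the acyclicity lemma \cite{PS}, this cohomology is concentrated in degree $e$.
Thus $(-1)^e[F]_1$ is an effective cycle containing every curve in $\Supp F$.
On the other hand, \eqref{eq:degree} gives $L(\theta)\cdot[F]_1=\theta(s)=0$.
So $\Supp F$ contains no curve.
Then $s=[\Phi_CF]$ is a multiple of $\delta$, which is impossible.
\end{proof}

By Step \ref{step:divisors}, we have $\mult_v(F)\le0$ for all $v\in I_c$, with strict inequality if
$E_v\subset\Supp F$. By Step \ref{step:curves}, such a $v$ exists.
Proposition \ref{prop:wall} now follows from Lemma \ref{lem:m}(2).

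\section{The local theorem}\label{sec:local}
\subsection{Commuting piecewise linear functions}
Let $W$ be a finite-dimensional real vector space with a skew form $\omega$ on its dual.
For Lipschitz functions $f$ and $f'$ on $W$, the bracket $\{f,f'\}=\omega(df,df')$ is defined almost everywhere.

\begin{lemma}\label{lem:hamilton}
Let $g=(g_1,\dots,g_k):W\to\bR^k$ be a map which is linear on each of finitely many closed polyhedral
cones covering $W$, and put $H=\sum_ig_i$.
Let $s$ be a linear function and $c>0$. Suppose that
\[
\{g_i,g_j\}=0\quad\text{for all }i,j,\qquad\{H,s\}\ge c
\]
almost everywhere. Then there is $\eta\in W$ with $g(\eta)=0$ and $s(\eta)\ne0$.
\end{lemma}
\begin{proof}
Suppose not.
The image of $(g,s):W\to\bR^k\times\bR$ is then a closed cone meeting $\{0\}\times\bR$ only at the origin.
Hence $|s|\le K|g|$ for some constant $K$.
Fix a Euclidean norm on $W$ and, for $\lambda>0$, put
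\[
\psi=\max(0,1-|g|^2)^2,\qquad\beta(\eta)=\exp\bigl(-\lambda\sqrt{1+|\eta|^2}\bigr),\qquad f=s\psi\beta .
\]
The function $f$ is Lipschitz, and both $f$ and $df$ decay exponentially. We have
\begin{equation}\label{eq:integral}
\int_W\{H,f\}=0 .
\end{equation}
Indeed, if $H$ is replaced by its convolution with a smooth bump function, this follows from
integration by parts, since $\omega$ is skew and the Hessian is symmetric.
The differentials of these convolutions are uniformly bounded and tend to $dH$ almost everywhere,
so \eqref{eq:integral} follows by dominated convergence.

Now $\{H,\psi\}=0$ almost everywhere, because $\psi$ is a $C^1$ function of $g$.
Moreover $|s|\le K$ wherever $\psi\ne0$, and $|\{H,\beta\}|\le K'\lambda\beta$ with a constant $K'$
independent of $\lambda$. Thus
\[
\{H,f\}=\psi\,\bigl(\{H,s\}\beta+s\{H,\beta\}\bigr)\ge(c-KK'\lambda)\,\psi\beta
\]
almost everywhere.
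The function $\psi\beta$ is non-negative, and it is positive near the origin.
For small $\lambda$ this contradicts \eqref{eq:integral}.
\end{proof}

\subsection{The image of the linearization map}
\begin{theorem}\label{thm:local}
Let $\theta^1\in\Theta$ be generic, and let $D\in\cP$ satisfy $D-L(\theta^1)\in N_c$.
Then there is $\theta\in\theta^1+\Theta_0$ with $L(\theta)=D$.
\end{theorem}
\begin{proof}
Put $Q=\cP\cap(L(\theta^1)+N_c)$ and $Q'=Q\cap L(\theta^1+\Theta_0)$.
The set $Q$ is convex, and $Q'$ contains $L(\theta^1)$ by Lemma \ref{lem:ample}(1).
Since $L(\theta^1+\Theta_0)$ is a finite union of polyhedra, $Q'$ is closed in $Q$.
It remains to show that it is open.

Given $D'\in Q'$, choose $\theta\in\theta^1+\Theta_0$ with $L(\theta)=D'$ lying on as few walls as possible.
We claim that for each $v\in I_c$ the functions $h_{v,C}$ with $C\in\cC(\theta)$ coincide.

Suppose not, and take $s$ as in Proposition \ref{prop:wall}.
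For $\eta\in\Theta_0$ and $v\in I_c$, put
\[
g_v(\eta)=\max_{C\in\cC(\theta)}\eta(m_{v,C}).
\]
Then $h_v(\theta+\eta)=h_v(\theta)+g_v(\eta)$ for small $\eta$.
The closed polyhedral cones
\[
K_C=\{\eta\in\Theta_0\mid\theta+\epsilon\eta\in\overline C\text{ for small }\epsilon>0\},\qquad C\in\cC(\theta),
\]
cover $\Theta_0$, and $g_v(\eta)=\eta(m_{v,C})$ on $K_C$.
We equip the dual of $\Theta_0$ with the skew form $\chi$ and regard $s$ as a linear function on $\Theta_0$.
In the interior of $K_C$, Lemma \ref{lem:m}(3) and Proposition \ref{prop:wall} give
\[
\{g_v,g_w\}=\chi(m_{v,C},m_{w,C})=0,\qquad
\Bigl\{\sum_{v\in I_c}g_v,\,s\Bigr\}=\sum_{v\in I_c}\chi(m_{v,C},s)>0 .
\]
By Lemma \ref{lem:hamilton}, there is $\eta\in\Theta_0$ with $\eta(s)\ne0$ and $g_v(\eta)=0$ for all $v\in I_c$.
In view of \eqref{eq:slice}, we have $L(\theta+\epsilon\eta)=D'$ for small $\epsilon>0$.
Every wall containing $\theta+\epsilon\eta$ contains $\theta$, but $s^\perp$ contains only the latter.
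This contradicts the choice of $\theta$ and proves the claim.

Fix $C\in\cC(\theta)$. The claim and \eqref{eq:slice} show that $L(\theta+\eta)=D'+L_C(\eta)$ for small
$\eta\in\Theta_0$.
Since $L_C(\Theta_0)=N_c$ by Lemma \ref{lem:m}, the set $Q'$ contains a neighborhood of $D'$ in $Q$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $X'$ be a good neighborhood, $Y'\to X'$ a projective crepant resolution and $\theta^1$ a
rational generic parameter.
Suppose that $L(\theta^1)+N_c$ contains a class which is ample on $Y'$.
Then there is $a\in R(G)_\bQ$ such that $\theta=\theta^1+\chi(a,-)$ is generic and
$Y'\cong\cM_\theta\times_{V/G}X'$ over $X'$.
\end{corollary}
\begin{proof}
The set of $\theta\in\theta^1+\Theta_0$ for which $L(\theta)$ is ample on $Y'$ is open, and it is
non-empty by Lemma \ref{lem:ample}(1) and Theorem \ref{thm:local}.
No wall contains $\theta^1+\Theta_0$, so this set has a rational generic point.
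We conclude by Lemma \ref{lem:ample}(2).
\end{proof}

\section{Constellations on an orbifold}\label{sec:orbifold}
From now on, $\cX$ is a Gorenstein orbifold of dimension three with coarse moduli space
$\pi:\cX\to X$, and $K(\cX)$ is the Grothendieck group of coherent sheaves on $\cX$.

Let $x\in X$ be a closed point with stabilizer $G=G_x$ and tangent representation $V$.
By \cite[Lemma 2.2.3]{AV} and Luna's slice theorem \cite{Luna}, the points $x\in X$ and $0\in V/G$
have a common \'etale neighborhood $X'$ with an isomorphism
\[
\cX\times_XX'\cong[U/G],\qquad U:=V\times_{V/G}X',
\]
over $X'$.
By Lemma \ref{lem:good} we may assume that $X'$ is a good neighborhood with only one point over $x$.
We call such an $X'$ a {\it chart centered at $x$}.
It identifies the category of coherent sheaves on $\cX$ supported at $x$ with $\coh^G_0(V)$.

Let $\Sigma\subset X$ be the set of points whose stabilizers fix no non-zero tangent vector.
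The image of a chart contains no point of $\Sigma$ except possibly its center. Hence $\Sigma$ is finite.

A class $\xi\in K(\cX)_\bQ$ defines a homomorphism
\[
\theta_x^\xi:R(G_x)\longrightarrow\bQ,\qquad[A]\longmapsto\chi(\xi,A)=\sum_i(-1)^i\dim\Ext^i(\xi,A),
\]
where $A$ is a sheaf supported at $x$. We have $\theta^\xi_x(\delta)=\rank\xi$.
The following definition adapts the one given in \cite[\S 6]{Ishii} for global quotients.

\begin{definition}
A {\it constellation} on $\cX$ is a coherent sheaf supported at one point $x$ whose class in
$R(G_x)$ is that of the regular representation.
Let $\xi\in K(\cX)_\bQ$ have rank zero.
The constellation is {\it $\xi$-stable} if it is $\theta^\xi_x$-stable.
The class $\xi$ is {\it generic} if $\theta^\xi_x$ is generic for every $x$.
\end{definition}

For a scheme $T$ of finite type over $X$, let $\cM_\xi(\cX)(T)$ be the set of isomorphism classes of
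pairs $(\cF,\iota)$. Here $\cF$ is a coherent sheaf on $\cX\times_XT$, flat over $T$, whose fibers at
closed points are $\xi$-stable constellations, and $\iota$ is a trivialization of the line bundle
$\pi_{T*}\cF$ on $T$.
The endomorphisms of a family of stable sheaves are scalar, so such a pair has no non-trivial
automorphism, and $\cM_\xi(\cX)$ is a sheaf in the \'etale topology.

We say that a chart centered at $x$ is {\it adapted} to $\xi$ if the pull-back of $\xi$ to $[U/G]$ is
$\sum_\rho\theta^\xi_x(\rho)[\cO_U\otimes\rho]$.
This can be achieved by shrinking, since equivariant sheaves on $U$ have finite locally free
resolutions, and an equivariant vector bundle is of the form $\cO_U\otimes\sigma$ near the fixed point.
On an adapted chart,
\begin{equation}\label{eq:adapted}
\chi(\xi,A)=\theta^\xi_x([H^0(U,A)])
\end{equation}
for all equivariant sheaves $A$ on $U$ with finite support.
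In particular, the parameter at a point of the chart with stabilizer $\Gamma\subset G$ is
$\theta^\xi_x\circ\Ind_\Gamma^G$. It is generic if $\theta^\xi_x$ is.

\begin{proposition}\label{prop:moduli}
If $\xi$ is generic, then $\cM_\xi(\cX)$ is represented by a projective crepant resolution of $X$.
For a chart $X'$ centered at $x$ and adapted to $\xi$, we have
\begin{equation}\label{eq:chart}
\cM_\xi(\cX)\times_XX'\cong\cM_\theta\times_{V/G}X',\qquad\theta=\theta^\xi_x,
\end{equation}
compatibly with the universal families.
\end{proposition}
\begin{proof}
For a scheme $T$ over $X'$, a sheaf on $\cX\times_XT$ is an equivariant sheaf on $V\times_{V/G}T$.
By \eqref{eq:adapted}, a $\xi$-stable constellation gives a $\theta$-stable $G$-constellation on $V$.

Conversely, the invariant functions act on the universal family over $\cM_\theta$ by scalars, so that
it is a sheaf on $V\times_{V/G}\cM_\theta$.
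We check that its fiber at $y\in\cM_\theta$ has regular class for the stabilizer $\Gamma$ of a point of its support.
Pull the family back to a chart of $[V/G]$ centered at this point.
The multiplicities of the irreducible representations of $\Gamma$ in the fibers are locally constant
by flatness, and they are those of $\bC[\Gamma]$ on the dense locus of free orbits.
So $\cU_y$ is a constellation in the present sense, and it is $\xi$-stable by \eqref{eq:adapted}.
This proves \eqref{eq:chart} as an isomorphism of functors.

By \'etale descent and Theorem \ref{thm:BKR}, $M=\cM_\xi(\cX)$ is a smooth algebraic space which is
proper, birational and crepant over $X$.
If $\cU$ is its universal family, the determinant of $\pi_{M*}(\xi^\vee\otimes\cU)$ is an element of
$\Pic(M)_\bQ$ which pulls back to $L(\theta)$ on each adapted chart.
It is therefore ample over $X$, and $M$ is a scheme projective over $X$.
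\end{proof}

\section{Gluing the local parameters}\label{sec:gluing}
Let $f:Y\to X$ be a projective crepant resolution.
Since $X$ is $\bQ$-factorial, there is an exceptional divisor $D$ on $Y$ which is ample over $X$:
take a suitable multiple of $A-f^*f_*A$ for an $f$-ample divisor $A$.
We also write $D$ for its strict transforms on other projective crepant resolutions.
On a chart centered at $x$ it defines an element $D_x$ of the space $N$ associated with $G_x$.

\subsection{The parameter along the singular curves}
The stabilizers have bounded order and act faithfully on the tangent spaces.
So for large $n$, each fiber of $\cV=\bigoplus_{k=0}^nT_\cX^{\otimes k}$ contains every irreducible
representation of the stabilizer. Put
\[
\xi^+=[\cV]-(\rank\cV)[\cO_\cX].
\]
The parameter $\theta_x^{\xi^+}$ is positive on all non-trivial irreducible representations.
A parameter with this property is positive on $0<s<\delta$ if $s$ does not contain the trivial
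representation, and negative otherwise.
Hence all such parameters lie in one chamber $C^+$, for which $\cM_{C^+}$ is the Hilbert scheme of $G_x$-orbits.
In particular $\xi^+$ is generic. Put $Y^+=\cM_{\xi^+}(\cX)$.

\begin{proposition}\label{prop:curves}
There is a class $\xi^0\in K(\cX)$ of rank zero such that
$D_x-L(\theta^{\xi^0}_x)\in N_c$ for every closed point $x\in X$.
\end{proposition}
\begin{proof}
Let $\Phi:D^b(\coh Y^+)\to D^b(\coh\cX)$ be the integral functor defined by the universal family, and put
\[
\xi^0=[\Phi(\cO_{Y^+}(-D))]-[\Phi(\cO_{Y^+})],\qquad\theta^0_x=\theta_x^{\xi^0}.
\]
This class has rank zero.
By \eqref{eq:chart} and flat base change, on a small chart centered at $x$ it is the pull-back of
$[\Phi_{C^+}\cO(-D_x)]-[\Phi_{C^+}\cO]$.
As $\Phi_{C^+}$ is fully faithful, for every curve $Z\subset\tau_{C^+}^{-1}(0)$ we get
\[
\theta^0_x([\Phi_{C^+}\cO_Z])=\chi(\cO_Z(D_x))-\chi(\cO_Z)=D_x\cdot Z .
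\]
By \eqref{eq:degree} and Lemma \ref{lem:Pic}, this means that
\begin{equation}\label{eq:hilb}
L_{C^+}(\theta^0_x)=D_x\qquad\text{for every }x .
\end{equation}

Over the local ring of $X$ at the generic point of a curve, both $Y$ and $Y^+$ are the minimal resolution.
So there is a finite set $\Sigma'\supset\Sigma$ outside of which they are isomorphic.
Let $x\notin\Sigma'$. Then $G_x$ is a subgroup of $\SL(2,\bC)$, and $\cM_{C^+}$ is the product of a line and
the minimal resolution of $\bC^2/G_x$.
By the McKay correspondence \cite{GV,KV}, for every non-trivial irreducible $\rho$ there is a curve
$Z_\rho\subset\tau_{C^+}^{-1}(0)$ on which $\cR_\rho$ has degree one and all other $\cR_{\rho'}$ have degree zero.
Then \eqref{eq:hilb} gives $\theta^0_x(\rho)=D\cdot Z_\rho>0$, so that $\theta^0_x\in C^+$.
Thus the constellations parameterized by the points of $Y^+$ over $X\setminus\Sigma'$ are $\xi^0$-stable.

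Now let $x$ be arbitrary, and take a chart centered at $x$ which is adapted to $\xi^+$ and $\xi^0$.
For $v\notin I_c$, a general point $y$ of $E_v\subset\cM_{C^+}$ corresponds to a point of $Y^+$ over
$X\setminus\Sigma'$. By \eqref{eq:adapted}, $\cU_y$ is $\theta^0_x$-stable.
Lemma \ref{lem:convex}(2) yields $h_v(\theta^0_x)=h_{v,C^+}(\theta^0_x)$.
Together with \eqref{eq:hilb}, this says that $L(\theta^0_x)$ and $D_x$ have the same coefficient along $E_v$.
\end{proof}

\subsection{Main theorem}
\begin{theorem}\label{thm:global}
A crepant resolution $Y\to X$ is isomorphic over $X$ to $\cM_\xi(\cX)$ for some generic
$\xi\in K(\cX)_\bQ$ if and only if it is projective over $X$.
\end{theorem}
\begin{proof}
Projectivity is necessary by Proposition \ref{prop:moduli}.
Suppose that $Y$ is projective over $X$, and take $D$, $\xi^+$ and $\xi^0$ as above.
Cover $X$ by finitely many charts $X'_1,\dots,X'_r$ adapted to $\xi^+$ and $\xi^0$,
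with distinct centers $x_1,\dots,x_r$. Put $Y'_i=Y\times_XX'_i$.

For a small rational number $\epsilon>0$, put $\xi^1=\xi^0+\epsilon\xi^+$.
Denote the parameters of $\xi^0$ and $\xi^1$ at $x_i$ by $\theta^0_i$ and $\theta^1_i$.
Since $\xi^+$ is generic, so is each $\theta^1_i$.
Since $L$ is continuous, the class
\[
D_{x_i}+L(\theta^1_i)-L(\theta^0_i)
\]
is ample on $Y'_i$, and it lies in $L(\theta^1_i)+N_c$ by Proposition \ref{prop:curves}.
Corollary \ref{cor:local} provides $a_i\in R(G_{x_i})_\bQ$ such that $\theta_i=\theta^1_i+\chi(a_i,-)$
is generic and $Y'_i$ is the pull-back of $\cM_{\theta_i}$ to $X'_i$.
If $x_i\notin\Sigma$, then $\Theta_0=0$ and we take $a_i=0$.

We regard $a_i$ as a combination of sheaves on $\cX$ supported at $x_i$, and put
\[
\xi=\xi^1+a_1+\dots+a_r .
\]
For $j\ne i$, the class $a_j$ pulls back to zero on the $i$-th chart, because either $a_j=0$ or
$x_j$ is a point of $\Sigma$ outside its image.
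The class $a_i$ has a Koszul resolution there.
So $X'_i$ is adapted to $\xi$ and $\theta^\xi_{x_i}=\theta_i$. In particular, $\xi$ is generic.
By \eqref{eq:chart}, the birational map $\cM_\xi(\cX)\dashrightarrow Y$ over $X$ becomes an
isomorphism over each $X'_i$. Hence it is an isomorphism.
\end{proof}

\begin{remark}
Even for a global quotient $[U/G]$, the classes coming from $R(G)$ do not suffice.
Let $U$ be a product of three elliptic curves, and let $G\cong(\bZ/2\bZ)^2$ act by even sign changes.
There are $48$ curves $Z$ with non-trivial generic stabilizer, and three of them pass through each
of the $64$ fixed points.
Let $t_Z$ be the value of the parameter along $Z$ on the non-trivial character.
Combinations of the classes $[\cO_Z]$ realize arbitrary rational values of the $t_Z$.
At a fixed point, the three functions $h_v$ are the numbers $|t_Z|/2$.
For a generic parameter, the moduli space is there the Hilbert scheme if these numbers satisfy the
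triangle inequalities, and one of its three flops otherwise.
A class from $R(G)$ makes the same choice at all $64$ points.
On the other hand, take values close to $2$, $0.9$, $0.9$ on the curves through one fixed point,
and close to $1.5$ on all other curves.
The resulting projective crepant resolution differs from the Hilbert scheme at that point only.
\end{remark}

\end{document}
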